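\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}{Assumption}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{A Short Proof of Coexistence and Extinction\\ for Voter Model Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cox, Durrett and Perkins showed that small perturbations of the voter model in $d\ge3$ have a reaction diffusion equation as their hydrodynamic limit, and gave conditions on this equation under which the two types coexist or one type takes over. We give a short proof of these theorems. We show that the mean of the process nearly solves the equation, with an error that is small relative to the number of $1$'s when the all $0$ state is a trap. A concentration inequality then replaces the finitely dependent block construction, and a weighted first moment gives extinction. All comparisons with the equation are made over a fixed time. The proof needs no rate of convergence for the perturbation, and it removes the finite range hypothesis from the extinction theorem, as those authors expected should be possible.
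\end{abstract}

{\footnotesize\noindent AMS {\it subject classifications}. Primary 60K35. Secondary 35K57, 60E15, 92D15.}

\section{Introduction and Statement of Results}

We begin with the processes studied by Cox, Durrett and Perkins \cite{CDP}. Fix $d\ge3$, and put $|x|=\max_i|x_i|$ and $Q(L)=[-L,L]^d$. Let $p$ be a symmetric irreducible probability kernel on $\Z^d$ with $p(0)=0$ and covariance $\sigma^2I$. Let $Y^1,\dots,Y^{N_0}$ be random points of $\Z^d$. Assume that for some $\kappa>0$,
\begin{equation}\label{tails}
p(x)\le Ce^{-\kappa|x|},\qquad P(\max_i|Y^i|\ge r)\le Ce^{-\kappa r}.
\end{equation}
Let $g_0^\ep,g_1^\ep:\{0,1\}^{N_0}\to[0,\infty)$ converge to $g_0,g_1$ as $\ep\downarrow0$. Fix $\ep_1\in(0,\infty]$ and set $\gamma_\ep=\ep^{-2}-\ep_1^{-2}$. For small $\ep$, the \emph{voter model perturbation} $\xi_t=\xi^\ep_t$ is the spin system on $\ep\Z^d$ with flip rates
\begin{equation}\label{rates}
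c_\ep(x,\xi)=\gamma_\ep\sum_yp(y)1\{\xi(x+\ep y)\ne\xi(x)\}
+E\,g^\ep_{1-\xi(x)}\bigl(\xi(x+\ep Y^1),\dots,\xi(x+\ep Y^{N_0})\bigr).
\end{equation}
This is the class defined by (1.5)--(1.9) of \cite{CDP}. (We use the numbering of the 2011 arXiv version.) The process need not be attractive.

\emph{Coexistence holds} if some stationary distribution is carried by the set $\cC$ of configurations with infinitely many $0$'s and infinitely many $1$'s. \emph{The $0$'s take over} if the event
\[
\Lambda=\{\text{for every $L$, $\xi_t\equiv0$ on $Q(L)$ for all large $t$}\}
\]
has probability one from every initial state with infinitely many $0$'s. The constant configurations are denoted by $\zero$ and $\one$. A function on $\ep\Z^d$ is always identified with its extension to $\R^d$ that is constant on each cell $x+[0,\ep)^d$.

\subsection{Hydrodynamic limit}

An \emph{observable} is a function $H$ on $\{0,1\}^{n+1}$ together with offsets $y^0,\dots,y^n\in\Z^d$, which may be random with exponential tails. If $\langle\cdot\rangle_u$ is expectation in the voter model equilibrium of density $u$ on $\Z^d$, write
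\[
H(x,\xi)=E\,H\bigl(\xi(x+\ep y^0),\dots,\xi(x+\ep y^n)\bigr),\qquad
\bar H(u)=E\bigl\langle H(\xi(y^0),\dots,\xi(y^n))\bigr\rangle_u .
\]
The perturbation in \eqref{rates} contributes the drift $G^\ep(x,\xi)$ to $\xi(x)$, where the offsets are $0,Y^1,\dots,Y^{N_0}$ and
\[
G^\ep(\eta_0,\dots,\eta_{N_0})=(1-\eta_0)g_1^\ep(\eta_1,\dots,\eta_{N_0})-\eta_0g_0^\ep(\eta_1,\dots,\eta_{N_0}).
\]
Let $G=\lim G^\ep$ and $f=\bar G$. By \eqref{equil} below, $f$ is a polynomial, and clearly $f(0)\ge0\ge f(1)$. The limiting equation is
\begin{equation}\label{pde}
\partial_tu=\frac{\sigma^2}2\Delta u+f(u),\qquad u(0,\cdot)=v .
\end{equation}

\begin{thm}\label{thm:hydro}
Let $v:\R^d\to[0,1]$ be continuous, and suppose that $\int_I\xi_0^\ep\to\int_Iv$ in probability for every cube $I$. For $1\le k\le K$ let $H_k$ be an observable with deterministic offsets, and let $x^k_\ep\in\ep\Z^d$ converge to $x^k$. If $\ep^{-1}|x_\ep^k-x_\ep^l|\to\infty$ for $k\ne l$, then for $T>0$,
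\[
\lim_{\ep\to0}E\prod_{k=1}^KH_k(x^k_\ep,\xi^\ep_T)=\prod_{k=1}^K\bar H_k\bigl(u(T,x^k)\bigr).
\]
\end{thm}

This contains Theorem 1.2 of \cite{CDP}. The local density condition imposed there implies ours, by summing over the small boxes that meet $I$.

\subsection{PDE results}

We will start \eqref{pde} from configurations of the particle system, so we must allow rough initial data. Let $\cX$ be the set of measurable $v:\R^d\to[0,1]$, modulo null sets, with the weak$^*$ topology of $L^\infty$. It is compact. If $I_1,I_2,\dots$ lists the half-open dyadic cubes of side at most $1$, a metric for $\cX$ is
\[
\dist(v,v')=\sup_j\frac1j\Bigl|\int_{I_j}(v-v')\Bigr|.
\]
Put $\tau_zv(x)=v(x+z)$, and let $P^0_t$ be the semigroup generated by $\frac{\sigma^2}2\Delta$. The following standard facts are proved at the start of Section~\ref{sec:hydro}.

\begin{prop}\label{prop:pde}
(a) For $v\in\cX$ the equation
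\begin{equation}\label{mild}
u_t=P^0_tv+\int_0^tP^0_{t-s}f(u_s)\,ds
\end{equation}
has a unique $[0,1]$-valued solution $u_t=U_tv$. The maps $U_t$ form a semigroup, preserve order and commute with translations.

(b) If $t>0$, then $U_tv$ is a continuous function, and $v_n\to v$ in $\cX$ implies $U_tv_n\to U_tv$ uniformly on compact sets.
\end{prop}

For continuous $v$, Duhamel's formula shows that $U_tv=u(t,\cdot)$ is the solution of \eqref{pde}.

\subsection{General coexistence and extinction results}

The two assumptions below are those of \cite{CDP}. They concern solutions of \eqref{pde} with continuous $[0,1]$-valued initial data.

\begin{assum}\label{a1}
For some $0<v_0<u_*\le u^*<v_1<1$ and $w,L_0,L_1>0$:

(i) $u(0,\cdot)\ge v_0$ on $Q(L_0)$ implies $\liminf_{t\to\infty}\inf_{Q(wt)}u(t,\cdot)\ge u_*$;

(ii) $u(0,\cdot)\le v_1$ on $Q(L_1)$ implies $\limsup_{t\to\infty}\sup_{Q(wt)}u(t,\cdot)\le u^*$.
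\end{assum}

\begin{thm}\label{thm:coex}
Under Assumption~\ref{a1}, coexistence holds for all small $\ep$, with a translation invariant stationary distribution. Moreover, given $\eta>0$, if $\ep$ is small enough then every stationary distribution $\nu$ with $\nu(\{\zero,\one\})=0$ satisfies
\[
u_*-\eta<\nu(\xi(x)=1)<u^*+\eta\qquad\text{for all }x\in\ep\Z^d.
\]
\end{thm}

\begin{assum}\label{a2}
For some $u_1\in(0,1)$, $c_2,C_2,w>0$ and $L_0\ge3$: if $L\ge L_0$ and $u(0,\cdot)\le u_1$ on $Q(L)$, then $u(t,\cdot)\le C_2e^{-c_2t}$ on $Q(L+2wt)$ for all $t\ge0$.
\end{assum}

For extinction we also need $\zero$ to be a trap:
\begin{equation}\label{trap}
g_1^\ep(0,\dots,0)=0\quad\text{for all small }\ep.
\end{equation}

\begin{thm}\label{thm:ext}
If Assumption~\ref{a2} and \eqref{trap} hold and $f'(0)<0$, then the $0$'s take over for all small $\ep$.
\end{thm}

These are the main results of \cite{CDP}, Theorems 1.15 and 1.16 there, with two hypotheses removed. In \cite{CDP} both theorems require $\|g_i^\ep-g_i\|_\infty=O(\ep^{r_0})$ for some $r_0>0$. The second also requires $p$ and the law of $(Y^i)$ to have finite support, a condition its authors believed to be unnecessary.

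The proof is organized as follows. Section~\ref{sec:con} shows that spatial averages of $\xi_t$ are concentrated, and that voter equilibrium is reached locally in a short time. In Section~\ref{sec:hydro} we combine these facts to show that $E\xi_t$ solves a lattice version of \eqref{pde} up to a small error. The same calculation bounds this error in two norms. The bound in the supremum norm gives the hydrodynamic limit. The bound in a weighted $L^1$ norm is proportional to the mass of $\xi_0$, so it is informative even for a single particle.

In Section~\ref{sec:perc} we show that the process deviates from the PDE at $k$ given space-time locations with probability at most $\theta^k$, where $\theta$ is small. This is enough for a path counting argument, and Theorem~\ref{thm:coex} follows in Section~\ref{sec:coex}. In Section~\ref{sec:ext} we show that the expected mass contracts wherever the density is low. The density is low at most steps of any path inside a linearly growing cone, and Theorem~\ref{thm:ext} follows.

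\subsection{Comparison with earlier proofs}

Reaction diffusion limits for particle systems with rapid stirring are due to De Masi, Ferrari and Lebowitz \cite{DFL}. Durrett and Neuhauser \cite{DN} combined such limits with percolation to determine long time behavior. Both \cite{CDP} and this paper follow that general plan.

In \cite{CDP} the branching coalescing dual is coupled to a branching random walk and then to a branching Brownian motion, with polynomial error bounds over times of order $\log(1/\ep)$. Extinction requires, in addition, a separate low density analysis, localization of the duals, domination by product measure \cite{LSS}, a weak shape theorem for oriented percolation, and a topological contour argument in $d+1$ dimensions. None of these is used here. We know of no other proof of the two theorems. Durrett's recent work on stirring \cite{Dur} also proceeds through the branching dual.

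Several of our ingredients are borrowed. Comparison with the voter model over a short time was used at low density by Cox and Perkins \cite{CP1,CP2} and in Section 7 of \cite{CDP}. The semigroup interpolation in Lemma~\ref{lem:conc} is standard; see \cite[Section I.4]{Lig} for covariances and Chazottes, Collet and Redig \cite{CCR} for exponential moments. Lemma~\ref{lem:path} adapts the Lipschitz surface construction of Dirr, Dondl, Grimmett, Holroyd and Scheutzow \cite{Lip}. Lemma~\ref{lem:spoiled} is a Vitali covering argument, close in spirit to the treatment of Toom contours by Hartarsky and Toninelli \cite{HT}. Lemma~\ref{lem:seed} uses the idea of Lemma 6.5 of \cite{CDP}. We prove all of these lemmas, and quote only textbook facts about spin systems, the voter model and random walk.

\section{Construction, Concentration and Local Equilibrium}\label{sec:con}

In this section and the next, $T$ is fixed, $0\le t\le T$, $0<\delta\le T$, and $\ep$ is small. Constants $C$ may depend on the model, on $T$ and on the observables involved. They do not depend on $\ep,\delta,t,\xi$ or on the choice of norm below. Constants $C_\delta$ may also depend on $\delta$. A term $o(1)$ tends to $0$ as $\ep\to0$ with $\delta$ fixed, uniformly in $t$, $\xi$ and the norm.

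\subsection{Preliminaries}

Let $W_t$ be the rate one random walk on $\Z^d$ with kernel $p$, started at $0$. Let $B_t=\ep W_{\gamma_\ep t}$, with semigroup $P^\ep_t$ and generator $\Delta_\ep$. Since $\cosh a-1\le\frac12a^2\cosh a$, \eqref{tails} gives, for small $\ep$ and all $s\ge0$, $0\le\lambda\le2$,
\begin{equation}\label{expmom}
Ee^{\lambda|B_s|}\le2\sum_{i=1}^d\exp\Bigl(s\gamma_\ep\sum_yp(y)(\cosh(\ep\lambda y_i)-1)\Bigr)\le2d\,e^{\sigma^2\lambda^2s}.
\end{equation}

The local central limit theorem states that $\sup_x|s^{d/2}P(W_s=x)-\varphi(x/\sqrt s)|\to0$ as $s\to\infty$, where $\varphi$ is the $N(0,\sigma^2I)$ density. (Apply \cite[P7.9]{Spi} to the lazy walk, run for a Poisson number of steps.) Together with Scheff\'e's lemma it gives the following.
\begin{itemize}
\item[(R1)] $\max_yP(B_\delta=y)\le C_\delta\ep^d$.
\item[(R2)] For fixed $y$ and $r$, the total variation distance between $y+W_{s-r}$ and $W_s$ tends to $0$ as $s\to\infty$.
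\item[(R3)] Let $\alpha_\ep(t)=\sup\|P^\ep_tg-P^0_tg\|_\infty$, the supremum being over $g:\ep\Z^d\to[-1,1]$. Then $\alpha_\ep\le2$, and $\alpha_\ep\to0$ uniformly on $[t_0,T]$ for each $t_0>0$.
\item[(R4)] The Green function of $W$ vanishes at infinity. Hence two independent walks started far apart meet with small probability.
\end{itemize}

For $0<\lambda\le1$ and $z\in\R^d$ define
\[
\|g\|_{\lambda,z}=\int e^{-\lambda|x-z|}|g(x)|\,dx,\qquad\text{so that}\qquad\|\tau_yg\|_{\lambda,z}\le e^{\lambda|y|}\|g\|_{\lambda,z}.
\]
\textbf{Estimates written with $\|\cdot\|$ and $M(\xi)$ are asserted in both of the following settings.}
\begin{itemize}
\item[(A)] $\|\cdot\|=\|\cdot\|_\infty$ and $M(\xi)=1$.
\item[(B)] Condition \eqref{trap} holds, $\|\cdot\|=\|\cdot\|_{\lambda,z}$ and $M(\xi)=\|\xi\|$. Observables are required to satisfy $H(0,\dots,0)=0$, as $G^\ep$ and $G$ then do.
\end{itemize}
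In both settings, convolution with a kernel $k\ge0$ has operator norm at most $\sum_yk(y)e^{|y|}$. In particular $\|P_t^\ep g\|\le C\|g\|$. Also, for any random points $Z^i\in\ep\Z^d$ and any event $\Gamma$,
\begin{equation}\label{obs}
\Bigl\|E\bigl[\,|H(\xi(\cdot+Z^0),\dots,\xi(\cdot+Z^n))|;\Gamma\bigr]\Bigr\|\le\max|H|\;M(\xi)\sum_iE\bigl[e^{|Z^i|};\Gamma\bigr].
\end{equation}
This is trivial in (A), and in (B) it follows from $|H(\eta)|\le\max|H|\sum_i\eta_i$. The second term of \eqref{rates} equals $|G^\ep(x,\xi)|$, and the first is $\gamma_\ep$ times an observable with $H=|\eta_0-\eta_1|$. So \eqref{obs} gives
\begin{equation}\label{ratebd}
\begin{gathered}
\|G^\ep(\cdot,\xi)\|\le CM(\xi),\qquad\|c_\ep(\cdot,\xi)\|\le C\ep^{-2}M(\xi),\\
\|G^\ep(\cdot,\xi)-G(\cdot,\xi)\|=o(1)M(\xi).
\end{gathered}
\end{equation}

\subsection{Construction of $\xi_t$}

We use the usual graphical representation. Fix $c^*>\max g_0+\max g_1$. Each site $x$ carries two independent Poisson processes of marks, independently of the other sites.
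\begin{itemize}
\item \emph{Voter marks} have rate $\gamma_\ep$. Each points to a site $x+\ep y$, with $y$ drawn from $p$, and $x$ copies the value there.
\item \emph{Reaction marks} have rate $c^*$. Each points to the sites $x+\ep Y^i$, using a fresh copy of $(Y^i)$, and carries a uniform variable on $(0,c^*)$. Site $x$ flips if this variable is less than $g^\ep_{1-\xi(x)}$ evaluated at those sites.
\end{itemize}
Let $\cF_t$ be generated by $\xi_0$ and the marks up to time $t$. Write $P_\xi,E_\xi$ when $\xi_0=\xi$, and put
\[
m_t(x)=m_t(x,\xi)=E_\xi\,\xi_t(x).
\]
Let $\nabla_yF(\xi)=F(\xi^y)-F(\xi)$, where $\xi^y$ is $\xi$ flipped at $y$. Every continuous $F$ with $\sum_y\sup|\nabla_yF|<\infty$ lies in the domain of the generator, which maps it to $\sum_yc_\ep(y,\cdot)\nabla_yF$; see \cite[Theorem I.3.9]{Lig}.

\begin{lem}\label{lem:infl}
There are kernels $k_t\ge0$ on $\ep\Z^d$ with $\sum_yk_t(y)e^{|y|}\le C$ and
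\[
|m_t(x,\xi^y)-m_t(x,\xi)|\le k_t(y-x).
\]
Moreover, $E_\xi M(\xi_t)\le CM(\xi)$.
\end{lem}

\begin{proof}
Consider paths running backward in time from $(x,t)$. At a voter mark a path jumps to the indicated site. At a reaction mark it may stay, or jump to any of the $N_0$ indicated sites. Let $k_t(y-x)$ be the expected number of such paths ending at $(y,0)$. Counting paths according to their reaction jumps gives
\[
k_t(y)=e^{c^*N_0t}P(B_t+J_t=y),
\]
where $J$ is independent of $B$ and, for each $i$, jumps by a copy of $\ep Y^i$ at rate $c^*$. The bound on $k_t$ follows from \eqref{expmom} and $Ee^{|J_t|}\le\exp(c^*t\sum_i(Ee^{\ep|Y^i|}-1))$.

Given the marks, $\xi_t(x)$ depends only on the values of $\xi_0$ at the ends of these paths. This proves the bound on $m_t$. Under \eqref{trap}, $\xi_t(x)=0$ if all these values are $0$, so $m_t(x)\le\sum_yk_t(y)\xi(x+y)$. Thus in setting (B), $E_\xi\|\xi_t\|=\|m_t\|\le C\|\xi\|$. In setting (A) the last assertion is trivial.
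\end{proof}

\subsection{Concentration}

\begin{lem}\label{lem:conc}
(a) $\|\Var_\xi(P^\ep_\delta\xi_t(\cdot))\|\le C_\delta\,\ep^{d-2}M(\xi)$.

(b) If $\phi:\ep\Z^d\to[-1,1]$ has finite support, then
\[
E_\xi\exp\Bigl(\sum_x\phi(x)(\xi_t(x)-m_t(x))\Bigr)\le\exp\Bigl(C\ep^{-2}\sum_x\phi(x)^2\Bigr).
\]
\end{lem}

\begin{proof}
For summable $\phi$ let $F_s(\xi)=\sum_x\phi(x)m_s(x,\xi)$. Lemma~\ref{lem:infl} gives $|\nabla_yF_s|\le(|\phi|*k_s)(y)$, which is summable in $y$. So for smooth $\Phi$, both $F_s$ and $\Phi(F_s)$ are in the domain of the generator, and the backward equation for $F_s$ gives
\begin{equation}\label{interp}
\frac d{ds}E_\xi\Phi(F_{t-s}(\xi_s))
=E_\xi\sum_yc_\ep(y,\xi_s)\bigl[\nabla_y\Phi(F_{t-s})-\Phi'(F_{t-s})\nabla_yF_{t-s}\bigr](\xi_s).
\end{equation}

(a) Take $\Phi(a)=a^2$, so that the bracket is $(\nabla_yF_{t-s})^2$, and take $\phi(y)=P(x+B_\delta=y)$. Let $\tilde k_s$ be the convolution of $k_s$ with the law of $B_\delta$. Then $\sum_y\tilde k_s(y)e^{|y|}\le C$, and $\tilde k_s\le C_\delta\ep^d$ by (R1). Integrating \eqref{interp},
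\[
\Var_\xi(P^\ep_\delta\xi_t(x))\le C_\delta\,\ep^d\int_0^t\sum_y\tilde k_{t-s}(y)\,E_\xi c_\ep(x+y,\xi_s)\,ds .
\]
Take norms in $x$, and apply \eqref{ratebd} and Lemma~\ref{lem:infl}.

(b) Take $\Phi(a)=e^a$. Since $|\nabla_yF_{t-s}|\le C$, the bracket is at most $Ce^{F_{t-s}}(\nabla_yF_{t-s})^2$. Young's inequality gives $\sum_y(\nabla_yF_{t-s})^2\le C\sum_x\phi(x)^2$. Hence the logarithmic derivative of $s\mapsto E_\xi e^{F_{t-s}(\xi_s)}$ is at most $C\ep^{-2}\sum_x\phi(x)^2$. Integrate over $[0,t]$.
\end{proof}

\subsection{Local equilibrium}

We recall the duality for the voter model \cite[Section V.1]{Lig}. Given an observable, let $X^0,\dots,X^n$ be rate one coalescing walks with kernel $p$, started from its offsets. Let $\pi(i)$ be the least $j$ such that $X^j$ and $X^i$ eventually agree. Let $\zeta_t$ be the voter model obtained from $\xi_0=\xi$ by ignoring the reaction marks. Then
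\begin{align}
E_\xi H(x,\zeta_\delta)&=EH\bigl(\xi(x+\ep X^0_{\gamma_\ep\delta}),\dots,\xi(x+\ep X^n_{\gamma_\ep\delta})\bigr),\label{dual}\\
\bar H(u)&=EH(b_{\pi(0)},\dots,b_{\pi(n)}),\label{equil}
\end{align}
where the $b_j$ are i.i.d.\ Bernoulli$(u)$ and independent of $\pi$.

\begin{lem}\label{lem:loc}
For every observable $H$,
\[
\bigl\|E_\xi H(\cdot,\xi_\delta)-\bar H(P^\ep_\delta\xi)\bigr\|\le(C\delta+o(1))M(\xi).
\]
\end{lem}

\begin{proof}
\emph{Step 1. Removing the reactions.} Let $D_s(x)=P_\xi(\xi_s(x)\ne\zeta_s(x))$. Voter marks copy discrepancies, and only a reaction flip can create one otherwise. Therefore $\partial_sD_s\le\Delta_\ep D_s+E_\xi|G^\ep(\cdot,\xi_s)|$. Duhamel's formula, \eqref{ratebd} and Lemma~\ref{lem:infl} give
\begin{equation}\label{discr}
\|D_\delta\|\le C\delta M(\xi).
\end{equation}
Since $E_\xi|H(x,\xi_\delta)-H(x,\zeta_\delta)|\le C\sum_iED_\delta(x+\ep y^i)$, we may replace $\xi_\delta$ by $\zeta_\delta$.

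\emph{Step 2. A coupling.} Let $W^0,\dots,W^n$ be independent copies of $W$, independent of $\pi$. We claim that the total variation distance between $(X^i_s)_i$ and $(W_s^{\pi(i)})_i$ tends to $0$ as $s\to\infty$.

Fix $r$ and let $\pi_r(i)$ be the least $j$ with $X^j_r=X^i_r$. Suppressing all coalescence after time $r$ changes $X$ only on the event $\{\pi_r\ne\pi\}$. Given the history up to time $r$, the modified clusters move independently. So by (R2) and bounded convergence, the distance between the modified vector and $(W_s^{\pi_r(i)})_i$ tends to $0$. The upper limit of the distance in the claim is therefore at most $2P(\pi_r\ne\pi)$. This tends to $0$ as $r\to\infty$.

\emph{Step 3. Conclusion.} Take $s=\gamma_\ep\delta$. By Step 2 there are vectors $Z$ and $Z'$, with the laws of $(\ep X^i_s)_i$ and $(\ep W_s^{\pi(i)})_i$, such that $P(Z\ne Z')=o(1)$. The variables $\xi(x+\ep W^j_s)$ are i.i.d.\ Bernoulli with mean $P_\delta^\ep\xi(x)$. Hence by \eqref{dual} and \eqref{equil},
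\[
E_\xi H(x,\zeta_\delta)-\bar H(P^\ep_\delta\xi(x))=E\Bigl[H\bigl((\xi(x+Z^i))_i\bigr)-H\bigl((\xi(x+Z'^i))_i\bigr);\,Z\ne Z'\Bigr].
\]
By \eqref{tails} and \eqref{expmom}, $Ee^{2|Z^i|}+Ee^{2|Z'^i|}\le C$. So \eqref{obs} and the Cauchy--Schwarz inequality bound the norm of the right side by $CP(Z\ne Z')^{1/2}M(\xi)$.
\end{proof}

\section{Proof of Theorem \ref{thm:hydro}}\label{sec:hydro}

We first dispose of the facts about the PDE.

\begin{proof}[Proof of Proposition~\ref{prop:pde}]
(a) Choose $a>0$ so that $f(u)+au$ is increasing on $[0,1]$. It maps $[0,1]$ into $[0,a]$. Equation \eqref{mild} is equivalent to
\[
u_t=e^{-at}P^0_tv+\int_0^te^{-a(t-s)}P^0_{t-s}\bigl(f(u_s)+au_s\bigr)\,ds,
\]
and Picard iteration for this equation preserves order and the range $[0,1]$. Gronwall's lemma gives uniqueness, which implies the semigroup and translation properties.

(b) Differentiating the heat kernel in \eqref{mild} shows that $U_tv$ has Lipschitz constant at most $C(t^{-1/2}+t^{1/2})$. So pointwise convergence suffices. Let $\omega_t(x)=\limsup_n|U_tv_n(x)-U_tv(x)|$. Since $P_t^0v_n\to P^0_tv$ pointwise, Fatou's lemma gives $\omega_t\le C\int_0^tP^0_{t-s}\omega_s\,ds$. Iteration gives $\omega_t\le(Ct)^k/k!$ for all $k$, so $\omega_t=0$.
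\end{proof}

The next result is the main estimate of the paper.

\begin{prop}\label{prop:eq}
Define $e_t$ by $\partial_tm_t=\Delta_\ep m_t+f(m_t)+e_t$. Then
\[
\int_0^T\|e_t\|\,dt=o(1)M(\xi).
\]
\end{prop}

\begin{proof}
Applying the generator to $\xi(x)$ gives
\begin{equation}\label{forward}
\partial_tm_t=\Delta_\ep m_t+E_\xi G^\ep(\cdot,\xi_t),
\end{equation}
so $e_t=E_\xi G^\ep(\cdot,\xi_t)-f(m_t)$. In setting (B) we have $f(0)=0$, and so $|f(m_t)|\le Cm_t$. Hence \eqref{ratebd} and Lemma~\ref{lem:infl} give $\|e_t\|\le CM(\xi)$ in both settings.

For $t\ge\delta$ put $V=P^\ep_\delta\xi_{t-\delta}$. Duhamel's formula for \eqref{forward} on $[t-\delta,t]$, and Lemma~\ref{lem:conc}(a) with $d\ge3$, give respectively
\begin{equation}\label{V}
\|E_\xi V-m_t\|\le C\delta M(\xi),\qquad\|\Var_\xi V\|=o(1)M(\xi).
\end{equation}
Apply Lemma~\ref{lem:loc} to $G$ and the Markov property at time $t-\delta$. With \eqref{ratebd} and Lemma~\ref{lem:infl} this gives
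\[
\|E_\xi G^\ep(\cdot,\xi_t)-E_\xi f(V)\|\le(C\delta+o(1))M(\xi).
\]
Expanding $f$ to second order about $E_\xi V$, we have pointwise
\[
|E_\xi f(V)-f(m_t)|\le C\Var_\xi V+C|E_\xi V-m_t|.
\]
Thus $\|e_t\|\le(C\delta+o(1))M(\xi)$ for $t\ge\delta$. Adding the contribution of $[0,\delta]$ gives $\int_0^T\|e_t\|\,dt\le(C\delta+o(1))M(\xi)$. Since $\delta$ is arbitrary, the result follows.
\end{proof}

\begin{prop}\label{prop:unif}
If $0<t_0\le T$, then $\sup_\xi\sup_{t_0\le t\le T}\|m_t(\cdot,\xi)-U_t\xi\|_\infty\to0$ as $\ep\to0$.
\end{prop}

\begin{proof}
Subtract \eqref{mild}, with $v=\xi$, from $m_t=P^\ep_t\xi+\int_0^tP^\ep_{t-s}(f(m_s)+e_s)\,ds$. This gives
\[
\|m_t-U_t\xi\|_\infty\le\alpha_\ep(t)+C\int_0^T\bigl(\alpha_\ep(s)+\|e_s\|_\infty\bigr)ds+C\int_0^t\|m_s-U_s\xi\|_\infty\,ds.
\]
By Gronwall's lemma the last term may be dropped if $C$ is increased. Now use (R3) and Proposition~\ref{prop:eq} in setting (A).
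\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hydro}]
We work in setting (A). The groups of coalescing walks dual to the voter model near the different $x^k_\ep$ are independent until two groups meet. By (R4) this has probability $o(1)$. Together with \eqref{discr} and Lemma~\ref{lem:loc}, this shows that, uniformly in $\xi$,
\[
E_\xi\prod_kH_k(x_\ep^k,\xi_\delta)=\prod_k\bar H_k\bigl(P^\ep_\delta\xi(x^k_\ep)\bigr)+O(\delta)+o(1).
\]
Apply this at time $T-\delta$. Then use \eqref{V} and Proposition~\ref{prop:unif} conditionally on $\xi^\ep_0$, to get
\[
E\prod_kH_k(x_\ep^k,\xi_T)=E\prod_k\bar H_k\bigl(U_T\xi^\ep_0(x^k_\ep)\bigr)+O(\delta)+o(1).
\]
By hypothesis $\xi_0^\ep\to v$ in $\cX$ in probability. So $U_T\xi_0^\ep(x^k_\ep)\to u(T,x^k)$ in probability, by Proposition~\ref{prop:pde}(b). Let $\ep\to0$ and then $\delta\to0$.
\end{proof}

\section{Percolation results}\label{sec:perc}

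Say that a closed set $\cK\subset\cX$ \emph{spreads in time $T$} if
\[
\tau_zU_T\cK\subset\inte\cK\qquad\text{for all $z\in\Z^d$ with $|z|\le2$.}
\]
Fix such $\cK$ and $T$, not depending on $\ep$. The sets $\tau_zU_T\cK$ are compact by Proposition~\ref{prop:pde}(b). Hence there is an integer $J$ such that $\cK$ contains every point within distance $1/J$ of one of them.

Elements $(z,n)$ of $\Z^d\times\Z_+$ are called \emph{vertices}, and $n$ is the \emph{level}. A vertex is \emph{good} if $\tau_z\xi_{nT}\in\cK$. It is \emph{closed} if $n\ge1$ and
\[
\dist\bigl(\tau_z\xi_{nT},\,\tau_zU_T\xi_{(n-1)T}\bigr)>1/J,
\]
and \emph{open} otherwise. Since $\tau_zU_T=\tau_{z-y}U_T\tau_y$, the choice of $J$ gives:
\begin{equation}\label{step}
\text{if $(y,n-1)$ is good, $|z-y|\le2$ and $(z,n)$ is open, then $(z,n)$ is good.}
\end{equation}
The states of distant vertices need not be independent. The following bound is all we need.

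\begin{lem}\label{lem:closed}
Let $\theta>0$. If $\ep$ is small, then for every $\xi$ and every finite set $A$ of vertices,
\[
P_\xi(\text{all vertices of $A$ are closed})\le\theta^{|A|}.
\]
\end{lem}

\begin{proof}
By the Markov property at the times $nT$, we may assume that $A$ lies in level $1$, and regard it as a subset of $\Z^d$. Take $\ep$ so small that $\|m_T-U_T\xi\|_\infty\le1/(2J)$ for all $\xi$. If $(z,1)$ is closed, then
\[
\Bigl|\int_{z+I_j}(\xi_T-m_T)\Bigr|>\frac1{2J}\qquad\text{for some }j\le J.
\]
So if all of $A$ is closed, then $\int\psi\,(\xi_T-m_T)\ge|A|/(2J)$ for one of the $(2J)^{|A|}$ functions
\[
\psi=\sum_{z\in A}\pm1_{z+I_{j(z)}},\qquad j(z)\le J.
\]
The integer translates of each $I_j$ are disjoint, so $|\psi|\le J$. Also $\int|\psi|\le|A|$.

For a fixed $a>0$ put $\phi(x)=a\ep^{2-d}\int_{x+[0,\ep)^d}\psi$. Then $|\phi|\le aJ\ep^2\le1$ for small $\ep$, and $\sum_x\phi(x)^2\le a^2J\ep^{4-d}|A|$. Markov's inequality and Lemma~\ref{lem:conc}(b) bound the probability in question by
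\[
(2J)^{|A|}\exp\Bigl(-\ep^{2-d}|A|\Bigl(\frac a{2J}-CJa^2\Bigr)\Bigr).
\]
Take $a=1/(4CJ^2)$ and note that $\ep^{2-d}\to\infty$.
\end{proof}

A \emph{chain} is a nonempty finite sequence of distinct vertices in which each step moves at most $2$ in space and at most $1$ in level. With $D=3\cdot5^d$, at most $D^\ell$ chains of $\ell$ vertices start at a given vertex. Call a vertex \emph{spoiled} if some chain starting there has at least a third of its vertices closed. Otherwise call it \emph{clear}.

\begin{lem}\label{lem:path}
If $(y,0)$ is good and clear, then every clear vertex $(z,n)$ with $|z-y|\le n$ is good.
\end{lem}

\begin{proof}
We take any path from $(y,0)$ to $(z,n)$ and push it sideways until it avoids the closed vertices. Choose $z_0=y,z_1,\dots,z_n=z$ in $\Z^d$ with $|z_i-z_{i-1}|\le1$. For integers $r\ge0$ and $0\le i\le n$, let $[r,i]$ be the vertex $(z_i+(r,0,\dots,0),i)$, and call $r$ its height. Allow two kinds of moves among these vertices:
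\begin{itemize}
\item up, from $[r,i]$ to $[r+1,i]$, provided $[r,i]$ is closed;
\item down, from $[r,i]$ to $[r-1,j]$ with $|j-i|\le1$, with no condition.
\end{itemize}
Let $r_i\ge0$ be the supremum of the $r$ for which $[r,i]$ can be reached from height $0$. Because of the down moves, $r_j\ge r_i-1$ when $|j-i|=1$.

We claim that $r_i\ge1$ implies that $[0,i]$ is spoiled. Indeed $[1,i]$ can then be reached. A shortest route to it from height $0$ has distinct vertices, and only its first vertex has height $0$. If that vertex is $[0,i]$, then $[0,i]$ is closed and hence spoiled. Otherwise append $[0,i]$ to the route. The result has $k\ge1$ up moves and $k$ down moves, so at least $k$ of its $2k+1$ vertices are closed. Read backward, it is a chain showing that $[0,i]$ is spoiled.

It follows that $r_0=r_n=0$. So all $r_i$ are finite and $|r_i-r_{i-1}|\le1$. By maximality each $[r_i,i]$ is open. Now apply \eqref{step} along $[r_0,0],\dots,[r_n,n]$.
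\end{proof}

\begin{lem}\label{lem:spoiled}
Let $\theta>0$. If $\ep$ is small, then for every $\xi$, every $k$, and any $k$ vertices on distinct levels,
\[
P_\xi(\text{all $k$ vertices are spoiled})\le\theta^k.
\]
\end{lem}

\begin{proof}
Let the levels be $n_1,\dots,n_k$. If all the vertices are spoiled, choose for the $i$th one a chain showing this, with $\ell_i$ vertices. Its levels lie in the interval $(n_i-\ell_i,n_i+\ell_i)$. Select an index $i$ with the largest $\ell_i$, remove all indices whose intervals meet its interval, and repeat with the remaining indices. An index $j$ removed along with $i$ has $|n_j-n_i|<2\ell_i$, so fewer than $4\ell_i$ indices are removed in that round. Thus the selected indices form a set $S$ with disjoint chains and $\sum_{i\in S}\ell_i\ge k/4$.

There are at most $(2D)^{\ell_i}$ choices for the $i$th chain and its set of closed vertices. Apply Lemma~\ref{lem:closed} with a parameter $\theta_0$ such that $2D\theta_0^{1/6}\le1/2$ and $2\theta_0^{1/24}\le\theta$. The probability is then at most
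\[
\sum_S\ \sum_{\substack{(\ell_i)_{i\in S}\\ \sum\ell_i\ge k/4}}\ \prod_{i\in S}\bigl(2D\theta_0^{1/3}\bigr)^{\ell_i}
\le\theta_0^{k/24}\sum_S\Bigl(\sum_{\ell\ge1}\bigl(2D\theta_0^{1/6}\bigr)^\ell\Bigr)^{|S|}\le2^k\theta_0^{k/24}\le\theta^k.\qedhere
\]
\end{proof}

The last two lemmas show in particular that, given $\theta>0$, for small $\ep$,
\begin{equation}\label{persist}
\tau_y\xi\in\cK\text{ and }n\ge|z-y|\quad\text{imply}\quad P_\xi\bigl((z,n)\text{ is good}\bigr)\ge1-2\theta.
\end{equation}

\section{Existence of stationary distributions}\label{sec:coex}

To use these results we need a first good vertex. If $\zero\in\inte\cK$, then $\cK$ contains every $v$ that vanishes on a large enough cube $Q(R)$. The voter marks produce such cubes.

\begin{lem}\label{lem:seed}
Fix $\ep,t,R>0$. There is a $c>0$ such that if $\xi\ne\one$, then with $P_\xi$-probability at least $c$, $\xi_t$ vanishes on $z+Q(R)$ for some $z\in\Z^d$. If $\xi$ has infinitely many $0$'s, then almost surely there are infinitely many such $z$. The same holds with $0$ and $1$ interchanged.
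\end{lem}

\begin{proof}
By irreducibility there is a finite set $A=\{y_0=0,y_1,\dots,y_n\}\subset\ep\Z^d$, containing the sites of $Q(R+2)$, such that each $j\ge1$ has some $i(j)<j$ with $p((y_{i(j)}-y_j)/\ep)>0$. Let $\Gamma_x$ be the event that during $[0,t]$ the sites of $x+A$ carry exactly $n$ marks, the $j$th in time being a voter mark at $x+y_j$ that points to $x+y_{i(j)}$. On $\Gamma_x$ we have $\xi_t\equiv\xi_0(x)$ on $x+A$. These events have a common probability $c>0$, and they are independent when the sets $x+A$ are disjoint. Take $x$ with $\xi(x)=0$, and use the Borel--Cantelli lemma for the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coex}]
\emph{Step 1. Sets that spread.} Choose $\alpha\in(v_0,u_*)$ and $\beta\in(u^*,v_1)$ within $\eta/2$ of $u_*$ and $u^*$, respectively. Let $L=1+\max(L_0,L_1)$ and
\begin{gather*}
\cK^+=\{v:U_1v\le\beta\text{ on }Q(L)\},\qquad\cK^-=\{v:U_1v\ge\alpha\text{ on }Q(L)\},\\
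\cK^0=\cK^+\cap\cK^-\cap\Bigl\{v:\alpha\le\int_{[0,1]^d}v\le\beta\Bigr\}.
\end{gather*}
By Proposition~\ref{prop:pde}(b) these sets are closed, and strict inequalities define interior points.

Fix a continuous $\bar v:\R^d\to[v_1,1]$ equal to $v_1$ on $Q(L_1)$ and to $1$ off $Q(L)$. If $v\in\cK^+$ then $U_1v\le\bar v$, and so $U_tv\le U_{t-1}\bar v$. By Assumption~\ref{a1}(ii) there is a $T$ such that $U_tv<\beta$ on $Q(L+2)$ for all $t\ge T$ and $v\in\cK^+$. In the same way, after increasing $T$, we have $U_tv>\alpha$ on $Q(L+2)$ for all $t\ge T$ and $v\in\cK^-$. Taking $t=T$ and $t=T+1$ shows that all three sets spread in time $T$.

\emph{Step 2. Existence.} By Assumption~\ref{a1}, the spatially constant solution started from $v_0$ eventually stays in $(\alpha,\beta)$. So some constant $a$ lies in $\inte\cK^0$. Start the process from product measure with density $a$. By the weak law of large numbers, $P(\xi_0\in\cK^0)\ge1/2$ for small $\ep$. Then \eqref{persist} with $\theta=1/4$ gives $P(\xi_{nT}\in\cK^0)\ge1/4$ for all $n$.

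Let $\nu_0$ be a weak limit point of the Ces\`aro averages of the laws of $\xi_{nT}$, and let $S_t$ be the transition semigroup. Then $\nu_0$ is translation invariant, and $\nu_0S_T=\nu_0$ by the Feller property. The configurations in $\cK^0$ form a closed set in the product topology, so $\nu_0(\cK^0)\ge1/4$. This set contains neither $\zero$ nor $\one$, and a translation invariant law is carried by $\cC\cup\{\zero,\one\}$. Hence $\nu_0(\cC)\ge1/4$.

The law $\nu_1=T^{-1}\int_0^T\nu_0S_t\,dt$ is stationary and translation invariant. By Lemma~\ref{lem:seed}, $P_\xi(\xi_t\in\cC)=1$ for $\xi\in\cC$, so $\nu_1(\cC)\ge1/4$. Let $\nu_2$ be the restriction of $\nu_1$ to $\cC$. The measure $\nu_2S_t$ is at most $\nu_1$, is carried by $\cC$, and has the same mass as $\nu_2$. It therefore equals $\nu_2$. Normalizing $\nu_2$ proves the first assertion.

\emph{Step 3. Density bounds.} Take $\cK=\cK^+$ and $\theta=\eta/8$. Since the $U_t$ preserve order, $U_t\zero$ is nondecreasing in $t$. Assumption~\ref{a1}(ii) then gives $U_1\zero\le u^*<\beta$, so $\zero\in\inte\cK^+$.

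Start the process from a stationary $\nu$ with $\nu(\{\zero,\one\})=0$. Almost surely $\xi_{nT}\ne\one$ for all $n$. By Lemma~\ref{lem:seed}, given $\cF_{nT}$, level $n+1$ has a good vertex with probability at least $c$. So almost surely some level has one. Apply the Markov property at the first such level, followed by \eqref{persist} and Fatou's lemma. For each $z\in\Z^d$ we get
\[
\nu(\tau_z\xi\in\cK^+)=\lim_{n\to\infty}P\bigl((z,n)\text{ is good}\bigr)\ge1-2\theta.
\]
Given $x$, choose $z$ with $|x-z|\le1$. Stationarity and Proposition~\ref{prop:unif} give
\[
\nu(\xi(x)=1)=\int m_1(x,\xi)\,\nu(d\xi)\le\int U_1\xi(x)\,\nu(d\xi)+o(1)\le\beta+2\theta+o(1),
\]
uniformly in $x$ and $\nu$. For small $\ep$ this is less than $u^*+\eta$. The lower bound is proved in the same way, using $\cK^-$ and $\one$.
\end{proof}

\section{Extinction of the process}\label{sec:ext}

The hypotheses of Theorem~\ref{thm:ext} are in force in this section. In particular $f(0)=0$, and setting (B) is available.

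\subsection{Contraction at low density}

\begin{lem}\label{lem:contr}
There is a $\lambda\in(0,1/2]$ with the following property. For each $\rho>0$ there are $T,A>0$ and a closed set $\cK$, spreading in time $T$ and with $\zero\in\inte\cK$, such that for small $\ep$ and all $\xi$ and $z\in\Z^d$,
\[
E_\xi\|\xi_T\|_{2\lambda,z}\le
\begin{cases}\rho\,\|\xi\|_{\lambda,z}&\text{if }\tau_z\xi\in\cK,\\ A\,\|\xi\|_{\lambda,z}&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
Since $f'(0)<0$, there are $b>0$ and $\beta\in(0,u_1/2)$ with $f(u)\le-bu$ on $[0,2\beta]$. Choose $\lambda\in(0,1/2]$ with $8\sigma^2\lambda^2\le b$. By \eqref{expmom},
\begin{equation}\label{decay}
\|e^{-bs}P^\ep_sg\|_{2\lambda,z}\le2d\,e^{-bs/2}\|g\|_{2\lambda,z}\qquad\text{for all }s\ge0.
\end{equation}
Fix $t_0>1$ with $wt_0\ge1$ and $C_2e^{-c_2(t_0-1)}\le\beta$. Let $T\ge t_0$ and $L\ge L_0$, to be chosen below, and set
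\[
\cK=\{v:U_1v\le u_1\text{ on }Q(L)\}.
\]
This set is closed and has $\zero$ in its interior. For $v\in\cK$, Assumption~\ref{a2} applied to $U_1v$ gives
\begin{equation}\label{low}
U_tv\le\beta\quad\text{on }Q(L+2w(t-1))\quad\text{for all }t\ge t_0.
\end{equation}
The case $t=T+1$ shows that $\cK$ spreads in time $T$. The bound with $A=A(T)$ follows from Lemma~\ref{lem:infl}, since $\|\cdot\|_{2\lambda,z}\le\|\cdot\|_{\lambda,z}$.

Now let $\tau_z\xi\in\cK$ and $t_0\le t\le T$. By \eqref{low} and Proposition~\ref{prop:unif}, for small $\ep$ we have $m_t\le2\beta$ on $z+Q(L)$. Therefore
\[
\|m_t1\{m_t>2\beta\}\|_{2\lambda,z}\le e^{-\lambda L}\|m_t\|_{\lambda,z}.
\]
With $e_t$ as in Proposition~\ref{prop:eq}, the choice of $b$ gives
\[
\partial_tm_t\le(\Delta_\ep-b)m_t+Cm_t1\{m_t>2\beta\}+|e_t|.
\]
Apply Duhamel's formula on $[t_0,T]$ and \eqref{decay}. Then use Lemma~\ref{lem:infl} and Proposition~\ref{prop:eq} in setting (B):
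\begin{align*}
\|m_T\|_{2\lambda,z}&\le2d\,e^{-b(T-t_0)/2}\|m_{t_0}\|_{\lambda,z}+2d\int_{t_0}^T\bigl(Ce^{-\lambda L}\|m_t\|_{\lambda,z}+\|e_t\|_{\lambda,z}\bigr)\,dt\\
&\le\bigl(C'e^{-bT/2}+C''e^{-\lambda L}+o(1)\bigr)\|\xi\|_{\lambda,z}.
\end{align*}
Here $C'$ comes from Lemma~\ref{lem:infl} on $[0,t_0]$ and depends on neither $T$ nor $L$, while $C''$ does not depend on $L$. Choose $T$, then $L$, then $\ep$, to make each of the three terms at most $\rho/3$.
\end{proof}

\subsection{Iterating the contraction}

With $\lambda$ as in Lemma~\ref{lem:contr}, put
\[
\mu=\lambda/3,\qquad\Sigma=\sum_{y\in\Z^d}e^{-\mu|y|},\qquad\rho=\frac{e^{-\mu}}{6\Sigma^2}.
\]
Take $T$, $A$ and $\cK$ from that lemma, and let $\theta=\min(1/2,\rho/A)$. Fix any $\ep$ small enough for Lemmas~\ref{lem:contr} and \ref{lem:spoiled} to hold with these values.

\begin{lem}\label{lem:half}
If $\tau_y\xi\in\cK$ for some $y\in\Z^d$, then $P_\xi(\Lambda)\ge1/2$.
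\end{lem}

\begin{proof}
Our estimates are uniform in the spatial location, so we take $y=0$ to simplify the notation. Let $\Gamma$ be the event that $(0,0)$ is clear. Then $P(\Gamma)\ge1-\theta\ge1/2$, and we will show that $\Lambda$ occurs almost surely on $\Gamma$.

Let $M_n(z)=\|\xi_{nT}\|_{2\lambda,z}$, which is at most $C_0=\int e^{-2\lambda|x|}dx$. Let $a_n(z)=\rho$ if $(z,n)$ is good, and $a_n(z)=A$ otherwise. If $|x-y|\le1/2$, then $e^{-\lambda|x-z|}\le3e^{-\lambda|y-z|}e^{-2\lambda|x-y|}$. So Lemma~\ref{lem:contr} and the Markov property give
\begin{equation}\label{rec}
E\bigl[M_n(z)\mid\cF_{(n-1)T}\bigr]\le3a_{n-1}(z)\sum_{y\in\Z^d}e^{-3\mu|y-z|}M_{n-1}(y).
\end{equation}

\emph{Step 1. Predictable weights.} The factors $a_n$ are correlated with the masses $M_n$, so we divide them out before taking expectations. Let $h_n(z)=1$ if $|z|\ge n$, and
\begin{equation}\label{h}
h_n(z)=3\Sigma\,a_{n-1}(z)\sum_{y\in\Z^d}e^{-2\mu|y-z|}h_{n-1}(y)\qquad\text{if }|z|<n.
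\end{equation}
Each $h_n(z)$ is positive and finite, and is $\cF_{(n-1)T}$-measurable for $n\ge1$. Let $|z|<n$ and divide \eqref{rec} by $h_n(z)$. In the term indexed by $y$, bound $h_n(z)$ below by the corresponding term of \eqref{h}. This gives
\[
E\frac{M_n(z)}{h_n(z)}\le\frac1\Sigma\sum_ye^{-\mu|y-z|}\,E\frac{M_{n-1}(y)}{h_{n-1}(y)}.
\]
For $|z|\ge n$ the ratio is at most $C_0$. By induction on $n$,
\begin{equation}\label{ratio}
E\bigl[M_n(z)/h_n(z)\bigr]\le C_0\qquad\text{for all }n\text{ and }z.
\end{equation}

\emph{Step 2. The weights are small on $\Gamma$.} For $n\ge1$, iterating \eqref{h} gives
\[
h_n(0)=\sum_{k=1}^n\ \sum_{y_1,\dots,y_k}\ \prod_{j=0}^{k-1}3\Sigma\,a_{n-j-1}(y_j)\,e^{-2\mu|y_{j+1}-y_j|}.
\]
Here $y_0=0$, and the inner sum is over paths with $|y_j|<n-j$ for $j<k$ and $|y_k|\ge n-k$. On $\Gamma$, Lemma~\ref{lem:path} shows that each vertex $(y_j,n-j-1)$ with $j<k$ is good or spoiled. Thus
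\[
a_{n-j-1}(y_j)\le\rho+A\,1\{(y_j,n-j-1)\text{ is spoiled}\}.
\]
These vertices lie on distinct levels. Expanding the product and applying Lemma~\ref{lem:spoiled},
\[
E\Bigl[\prod_{j<k}a_{n-j-1}(y_j);\Gamma\Bigr]\le(\rho+A\theta)^k\le(2\rho)^k.
\]
Each path has total length at least $n-k$. Use half of the exponential weight to extract the factor $e^{-\mu(n-k)}$, and the other half to sum over the paths. We obtain
\begin{equation}\label{hsmall}
E[h_n(0);\Gamma]\le\sum_{k=1}^n(6\rho\Sigma^2)^ke^{-\mu(n-k)}=ne^{-\mu n}.
\end{equation}

\emph{Step 3. Conclusion.} By \eqref{ratio}, \eqref{hsmall} and the Cauchy--Schwarz inequality,
\[
E\bigl[M_n(0)^{1/2};\Gamma\bigr]\le(C_0ne^{-\mu n})^{1/2}.
\]
Hence $\sum_nM_n(0)<\infty$ almost surely on $\Gamma$. Fix a site $x$. Every function $g$ on $\ep\Z^d$ satisfies $|g(x)|\le C_{\ep,x}\|g\|_{2\lambda,0}$. So \eqref{ratebd} and Lemma~\ref{lem:infl} give
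\begin{align*}
P\bigl(\xi_t(x)=1&\text{ for some }t\in[nT,(n+1)T]\mid\cF_{nT}\bigr)\\
&\le\xi_{nT}(x)+\int_0^TE_{\xi_{nT}}c_\ep(x,\xi_s)\,ds\le C'_{\ep,x}M_n(0).
\end{align*}
By L\'evy's conditional Borel--Cantelli lemma, almost surely on $\Gamma$ we have $\xi_t(x)=0$ for all large $t$. Each cube contains finitely many sites, so $\Lambda$ occurs.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ext}}

Let $\xi$ have infinitely many $0$'s. Since $\zero\in\inte\cK$, Lemma~\ref{lem:seed} shows that for each integer $n\ge1$, almost surely $\tau_y\xi_n\in\cK$ for some $y\in\Z^d$. The event $\Lambda$ is invariant under time shifts, so Lemma~\ref{lem:half} gives
\[
P_\xi(\Lambda\mid\cF_n)=P_{\xi_n}(\Lambda)\ge1/2\quad\text{almost surely.}
\]
By L\'evy's $0$--$1$ law the left side converges to $1_\Lambda$. Hence $P_\xi(\Lambda)=1$.\qed

\begin{thebibliography}{99}

\bibitem{CCR} Chazottes, J.-R., Collet, P. and Redig, F. (2021). Evolution of concentration under lattice spin-flip dynamics. {\it J. Stat. Phys.} {\bf 184}.

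\bibitem{CDP} Cox, J. T., Durrett, R. and Perkins, E. A. (2013). {\it Voter Model Perturbations and Reaction Diffusion Equations.} Ast\'erisque {\bf 349}. arXiv:1103.1676 (2011).

\bibitem{CP1} Cox, J. T. and Perkins, E. A. (2005). Rescaled Lotka--Volterra models converge to super-Brownian motion. {\it Ann. Probab.} {\bf 33}, 904--947.

\bibitem{CP2} Cox, J. T. and Perkins, E. A. (2007). Survival and coexistence in stochastic spatial Lotka--Volterra models. {\it Probab. Theory Related Fields} {\bf 139}, 89--142.

\bibitem{DFL} De Masi, A., Ferrari, P. A. and Lebowitz, J. L. (1986). Reaction-diffusion equations for interacting particle systems. {\it J. Stat. Phys.} {\bf 44}, 589--644.

\bibitem{Lip} Dirr, N., Dondl, P. W., Grimmett, G. R., Holroyd, A. E. and Scheutzow, M. (2010). Lipschitz percolation. {\it Electron. Commun. Probab.} {\bf 15}, 14--21. arXiv:0911.3384.

\bibitem{Dur} Durrett, R. (2026). Discontinuous phase transitions in the one-dimensional pair and triplet creation processes. arXiv:2608.29878.

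\bibitem{DN} Durrett, R. and Neuhauser, C. (1994). Particle systems and reaction-diffusion equations. {\it Ann. Probab.} {\bf 22}, 289--333.

\bibitem{HT} Hartarsky, I. and Toninelli, F. L. (2022). Kinetically constrained models out of equilibrium. arXiv:2212.08437.

\bibitem{Lig} Liggett, T. M. (1985). {\it Interacting Particle Systems.} Springer, New York.

\bibitem{LSS} Liggett, T. M., Schonmann, R. H. and Stacey, A. M. (1997). Domination by product measures. {\it Ann. Probab.} {\bf 25}, 71--95.

\bibitem{Spi} Spitzer, F. (1976). {\it Principles of Random Walk}, 2nd ed. Springer, New York.

\end{thebibliography}

\end{document}
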